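\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Lagrangian phase transitions]{Quasi-potential and Lagrangian phase
transitions for general transport coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the quasi-potential of a driven diffusive system on $[0,1]$ in
contact with reservoirs at densities $\rho_0$ and $\rho_1$. A Lagrangian
phase transition occurs when a profile is reached by two optimal paths,
so that the quasi-potential has a corner. We prove that these transitions
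do not depend on exact solvability. For arbitrary diffusion coefficient
and mobility, they occur at small viscosity for every strictly concave
flux and all $\rho_0<\rho_1$. In this case we also compute the inviscid
limit of the quasi-potential, with no symmetry assumption. For every
non-zero analytic flux they occur on an open set of boundary data.
Finally, they occur without any external field in symmetric systems whose
mobility has a deep V-shaped minimum. An example is the boundary driven
antiferromagnetic Ising chain at low temperature.
\end{abstract}

\maketitle

\section{Introduction}

Add a weak noise to a flow $\dot x=b(x)$ in $\bb R^n$ which has a
globally attracting equilibrium. The exponential decay of the invariant
measure is governed by the quasi-potential $V(x)$, the least action of a
path leading from the equilibrium to $x$ \cite{FW}. If $b$ is not a
gradient, two paths may attain the least action, and $V$ then has a
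corner \cite{GT}.

The macroscopic fluctuation theory \cite{B3} poses the same problem for
the equation
\begin{equation}\label{pde}
u_t+f(u)_x=\epsilon\,\big(D(u)u_x\big)_x\,,\qquad
u(t,0)=\rho_0\,,\quad u(t,1)=\rho_1\,,
\end{equation}
with an action determined by a mobility $\sigma(u)$. A lattice gas in a
constant external field $E$ corresponds to $f=\sigma$ and $\epsilon=1/E$.
The quasi-potential describes the large deviations of the stationary
density \cite{BG} and is the non-equilibrium counterpart of the free
energy. Its corners are called \emph{Lagrangian phase transitions}.

Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim \cite{B1,B2} proved
that such corners exist when $D=1$, $f(u)=\sigma(u)=u(1-u)$,
$\rho_0<\rho_1$ and $\epsilon$ is small. Their proof, like the further
analysis in \cite{ABK}, starts from an exact formula for the
quasi-potential which is special to these coefficients. In the review
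\cite{B3} they consider it plausible that the transitions are generic,
and stress that establishing them for given transport coefficients is a
different problem.

Two other lines of work bear on this problem. Bahadoran \cite{Ba}
computed the quasi-potential of the inviscid equation when $f$ is concave
and is an even function of the chemical potential. This extends the
formula of Derrida, Lebowitz and Speer \cite{DLS}, and it exhibits
several optimal paths at $\epsilon=0$. For systems driven only through
the boundary, Bunin, Kafri and Podolsky \cite{BKP1,BKP2} found corners by
means of a solvable model, numerical computations for the Ising chain,
and a heuristic symmetry breaking argument. As far as we know, no proof
was available for any diffusive system whose quasi-potential is not
explicit.

We give such proofs here. Our results are as follows.
\begin{itemize}
\item[(i)] Let $D$ and $\sigma$ be arbitrary and $f$ strictly concave.
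For all $\rho_0<\rho_1$ we compute the limit of the quasi-potential as
$\epsilon\downarrow0$, and we show that there is a Lagrangian phase
transition for every small $\epsilon>0$.
\item[(ii)] Concavity is needed only near one extremum of $f$. In
particular, \emph{every} system with bounded density and analytic
mobility has a Lagrangian phase transition in a strong field, for an open
set of boundary data.
\item[(iii)] Transitions also occur when $f=0$, if the mobility has a
deep V-shaped minimum. This applies to the boundary driven Ising chain.
\end{itemize}

The substitute for an exact formula is an order property. Subtract from
the quasi-potential the local entropy and a linear term, and regard the
remainder as a function of the height $h$, where $h_x=\rho$. In
Section~\ref{s3} we show that this function is monotone, for all
coefficients and all $\epsilon$. In Section~\ref{s4} we show that optimal
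paths solve the Hamilton equations and that two of them always produce a
corner. Section~\ref{s5} proves (i) and (ii), and Section~\ref{s6} proves
(iii).

\section{Notation and results}

\subsection*{Transport coefficients}
Throughout, $D$, $\sigma$ and $f$ belong to $C^\infty([0,1])$, $D>0$,
$f(0)=f(1)=0$, and $\sigma(r)/[r(1-r)]$ lies between two positive
constants. No relation among them is assumed. Define $d$ and $s$ by
\begin{equation*}
d'=D\,,\qquad s''=D/\sigma\,.
\end{equation*}
Then $s$ is continuous on $[0,1]$ and the chemical potential $s'$ maps
$(0,1)$ onto $\bb R$. We fix $0<\rho_0<\rho_1<1$. The opposite order is
obtained by reflecting $x$, which changes the sign of $f$. Set
\begin{equation*}
\phi_i=s'(\rho_i)\,,\qquad \lambda=\phi_1-\phi_0>0\,,\qquad
F_0=\int_{\rho_0}^{\rho_1}f s''\,dr\,.
\end{equation*}
Let $M$ be the set of measurable $\rho:[0,1]\to[0,1]$, with the weak*
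topology. Let $M^o$ be the set of smooth $\rho:[0,1]\to(0,1)$ with
$\rho(0)=\rho_0$ and $\rho(1)=\rho_1$. The inner product of $L^2([0,1])$
is $\<\cdot,\cdot\>$.

A stationary solution of \eqref{pde} satisfies
$\epsilon d(\rho)_x=f(\rho)-J$. Given $\rho(0)$, the value $\rho(1)$ is
strictly monotone in $J$, so there is only one stationary solution
$\bar\rho_\epsilon$. By the comparison principle, the solutions starting
from the constants $0$ and $1$ converge monotonically to
$\bar\rho_\epsilon$. Hence $\bar\rho_\epsilon$ attracts all of $M$
uniformly.

\subsection*{The quasi-potential}
Let $u\in C((-\infty,0];M)$ have a locally square integrable derivative
$u_x$ and boundary values $\rho_0,\rho_1$. Its action is
\begin{equation*}
I(u)=\inf_{j:\;u_t+j_x=0}\ \int_{-\infty}^0\!\int_0^1
\frac{\big(j-f(u)+\epsilon d(u)_x\big)^2}{4\epsilon\,\sigma(u)}\,dx\,dt\,,
\end{equation*}
with $0/0=0$. For other $u$ we set $I(u)=+\infty$. This is the functional
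of \cite{B1,B3}. The quasi-potential is
\begin{equation*}
V_\epsilon(\rho)=\inf\big\{I(u):\ u(0)=\rho\,,\
u(t)\to\bar\rho_\epsilon\text{ as }t\to-\infty\big\}\,,
\end{equation*}
and the minimizers are the \emph{optimal paths} for $\rho$. We say that
there is a \emph{Lagrangian phase transition} if some $\rho\in M^o$ has
two optimal paths. Our first result shows that $V_\epsilon$ then has a
corner at $\rho$.

\begin{theorem}\label{t:corner}
The functional $V_\epsilon$ is finite, and every $\rho\in M$ has an
optimal path. If $\rho\in M^o$ has two optimal paths, there are
continuous functions $p^1\ne p^2$ and a constant $C$ such that, for all
$\zeta$ small in $H^1_0([0,1])$,
\begin{equation*}
V_\epsilon(\rho+\zeta)\le V_\epsilon(\rho)
+\min_{i=1,2}\,\<p^i,\zeta\>+C\|\zeta\|^2_{H^1}\,.
\end{equation*}
In particular, $V_\epsilon$ is not G\^ateaux differentiable at $\rho$.
\end{theorem}

\subsection*{The inviscid limit}
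Let $f$ be strictly concave. For $\theta\in\bb R$ define
$a_\theta<b_\theta$ by $s'(a_\theta)=\theta$ and
$s'(b_\theta)=\theta+\lambda$, and set
\begin{equation*}
F(\theta)=\int_{a_\theta}^{b_\theta}fs''\,dr\,,\qquad
A_\theta=\frac1\lambda\int_{a_\theta}^{b_\theta}r\,s''\,dr\,.
\end{equation*}
Since $F'(\theta)=f(b_\theta)-f(a_\theta)$, the function $F$ first
increases and then decreases strictly. It vanishes at $\pm\infty$. If
$f(\rho_0)\ne f(\rho_1)$, the equation $F(\theta)=F_0$ therefore has
exactly one solution $\theta_*\ne\phi_0$. If $f(\rho_0)=f(\rho_1)$, we
set $\theta_*=\phi_0$. Let $A=A_{\theta_*}$ and
\begin{equation*}
\mc G(\rho,y)=\int_0^1s(\rho)\,dx-\phi_0\int_0^y\rho\,dx
-\phi_1\int_y^1\rho\,dx-\lambda Ay\,,\qquad y\in[0,1]\,.
\end{equation*}

\begin{theorem}\label{t:limit}
Let $f$ be strictly concave and $\rho_0<\rho_1$. Uniformly in
$\rho\in M$,
\begin{equation*}
\lim_{\epsilon\downarrow0}V_\epsilon(\rho)
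=\min_{y\in[0,1]}\mc G(\rho,y)-\inf_{M\times[0,1]}\mc G\,.
\end{equation*}
\end{theorem}

Under the symmetry assumption of \cite{Ba}, the interval
$[a_{\theta_*},b_{\theta_*}]$ is the mirror image of $[\rho_0,\rho_1]$,
and we recover the functionals of \cite{Ba,DLS}. In general its endpoints
need not carry the fluxes $f(\rho_1)$ and $f(\rho_0)$.

\subsection*{Non uniqueness of optimal paths}
Let $\mc Y(\rho)$ be the set of minimizers of $\mc G(\rho,\cdot)$, that
is, of $y\mapsto\int_0^y(\rho-A)\,dx$. The next theorem is our main
result. It says that a curve of profiles along which this minimizer jumps
must meet a transition at positive viscosity.

\begin{theorem}\label{t:main}
Let $f$ be strictly concave and $\rho_0<\rho_1$. Let $O_-$, $O_+$ be open
intervals whose closures are disjoint subsets of $(0,1)$. Let
$\{\rho^\alpha,\ \alpha\in[0,1]\}\subset M$ be a curve, continuous in
$L^1$, such that
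\begin{equation*}
\mc Y(\rho^0)\subset O_-\,,\qquad \mc Y(\rho^1)\subset O_+\,,\qquad
\mc Y(\rho^\alpha)\subset O_-\cup O_+\ \text{ for all }\alpha\,.
\end{equation*}
Then for every sufficiently small $\epsilon$ there is an $\alpha$ such
that $\rho^\alpha$ has two optimal paths. In particular, there is a
Lagrangian phase transition for every sufficiently small $\epsilon$.
\end{theorem}

To obtain such a curve in $M^o$, let $\rho^\alpha-A$ be the derivative of
a small double well whose tilt changes sign with $\alpha$, and adjust the
boundary values in thin layers. The values of $\rho^\alpha$ can be kept
in any open interval containing $\rho_0$, $\rho_1$ and $A$.

\begin{theorem}\label{t:any}
Let $f$ be arbitrary. Suppose that $f'(\rho_*)=0$ and that $f'$ is
strictly decreasing near some $\rho_*\in(0,1)$. There is $\delta>0$ such
that, whenever $\rho_*-\delta<\rho_0<\rho_1<\rho_*+\delta$, there is a
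Lagrangian phase transition for every sufficiently small $\epsilon$.
\end{theorem}

If $f\not\equiv0$ is analytic in $(0,1)$, the hypothesis holds for $f$ or
for $-f$. For a lattice gas with analytic mobility it holds at any
maximum of $\sigma$.

\subsection*{Boundary driven systems}
Let now $f=0$ and $\epsilon=1$. Suppose that $D$ and $\sigma$ are
invariant under $r\mapsto1-r$ and that $\rho_0+\rho_1=1$. The action is
then invariant under the map $u(t,x)\mapsto1-u(t,1-x)$. Profiles and
paths fixed by this map are called \emph{symmetric}.

\begin{theorem}\label{t:bd}
Let $(D_n,\sigma_n)$ be coefficients invariant under $r\mapsto1-r$ which
converge uniformly to $(D_\infty,\sigma_\infty)$. Assume that
$D_\infty>0$ and that $\sigma_\infty(\frac12+z)/|z|$ has a finite
positive limit as $z\to0$. Fix $\lambda>0$, and choose $\rho_0=1-\rho_1$
so that $s_n'(\rho_1)-s_n'(\rho_0)=\lambda$. Then for all large $n$ there
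is a symmetric $\rho\in M^o$ which has no symmetric optimal path. In
particular, there is a Lagrangian phase transition.
\end{theorem}

An example is the Ising chain with the particle--hole symmetric exchange
rates of Katz, Lebowitz and Spohn \cite{KLS,HKPS}. Let $J>0$ be the
antiferromagnetic coupling, and put $\kappa=e^{-2\beta J}$, $z=2u-1$ and
$R=[z^2+\kappa^2(1-z^2)]^{1/2}$. The coefficients are
\begin{equation*}
\sigma=\frac{(1-z^2)(R+\kappa^2)}{(1+\kappa^2)(1+R)^2}\,,\qquad
D=\frac{4\,(R+\kappa^2)}{(1+\kappa^2)\,R\,(1+R)^2}\,.
\end{equation*}
Since $R\ge\kappa$, as $\kappa\downarrow0$ they converge uniformly to
$|z|(1-|z|)/(1+|z|)$ and $4/(1+|z|)^2$. Thus, for any non-zero difference
of chemical potential between symmetric reservoirs, the chain has a
Lagrangian phase transition at low temperature. In this regime $\rho_0$
and $\rho_1$ are close to $1/2$. We do not treat boundary densities which
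stay away from $1/2$.

Non uniqueness carries over to the slab $[0,1]\times\bb T^k$, with the
flux directed along the first axis. Indeed, suppose that a profile
$\rho(x_1)$ has exactly one optimal path in the slab. This path is
invariant under transversal translations. Every one dimensional optimal
path then has the same action, and so coincides with it.

\section{Monotonicity in the height}\label{s3}

From now on time runs backwards: $u(t)$, $t\ge0$, is the density at time
$-t$. Let $\mc H$ be the set of Lipschitz functions $h$ on $[0,1]$ with
$0\le h_x\le1$, with the uniform topology. A \emph{path} is a continuous
function $h(t,x)$ such that $h(t)\in\mc H$, the derivatives $h_t$ and
$h_{xx}$ are square integrable on bounded time intervals, and $u=h_x$ has
boundary values $\rho_0,\rho_1$ for a.e.\ $t$. The current is $h_t$.

By strict convexity, a density of finite action has a unique optimal
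current. It therefore determines a path, up to an additive constant.

\subsection*{Time reversal}
Define
\begin{equation*}
I_T(h)=\int_0^T\!\!\int_0^1
\frac{\big(\epsilon d(u)_x-f(u)+h_t\big)^2}{4\epsilon\sigma(u)}\,,\qquad
K_T(h)=\int_0^T\!\!\int_0^1\frac{g(h)^2}{4\epsilon\sigma(u)}\,,
\end{equation*}
where $g(h)=\epsilon d(h_x)_x+f(h_x)-h_t$. Thus $I_T$ is the action,
while $K_T$ vanishes on solutions of a parabolic equation which is well
posed in the reversed time. Let
\begin{equation*}
B(h)=\int_0^1s(h_x)\,dx-\phi_1h(1)+\phi_0h(0)
=B_0(h_x)-\lambda\int_0^1h\,dx\,.
\end{equation*}
Here $B_0(\rho)=\int_0^1[s(\rho)-(\phi_0+\lambda x)\rho]\,dx$ is bounded
on $M$ and continuous in $L^1$.

Let $\eta\in C^2([0,1])$ and $Q'=f\eta''$. Smooth paths satisfy
\begin{equation}\label{entropy}
\eta'(u)_x\,\big(f(u)-h_t\big)
=\eta(u)_t+\big(Q(u)-\eta'(u)h_t\big)_x\,.
\end{equation}
By regularization this holds weakly for all paths, up to the boundary.
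The flux at $x=i$ is $Q(\rho_i)-\eta'(\rho_i)\partial_th(t,i)$, $i=0,1$.

\begin{lemma}\label{l:rev}
If one of $I_T(h)$, $K_T(h)$ is finite, then so is the other, and
\begin{equation}\label{rev}
K_T(h)-I_T(h)=B(h(T))-B(h(0))+F_0T\,.
\end{equation}
Moreover, with a constant $C$ which is uniform for bounded $\epsilon$,
\begin{equation}\label{energy}
\int_0^T\!\!\int_0^1
\frac{(h_t-f(u))^2+\epsilon^2d(u)_x^2}{2\epsilon\sigma(u)}
=I_T+K_T\le C\big(1+T+\min\{I_T,K_T\}\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
The integrands of $K_T$ and $I_T$ differ by $s'(u)_x(f(u)-h_t)$ on
$\{0<u<1\}$. They agree a.e.\ elsewhere, because $u_x=0$ there. Integrate
\eqref{entropy} with $\eta''$ equal to $s''$ times a cutoff which
increases to $1$. Monotone convergence gives \eqref{rev}. The right hand
side of \eqref{rev} is bounded in absolute value by
$C(1+T)+\lambda|\iint h_t|$. By the Schwarz inequality,
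$|\iint h_t|\le CT+C(T\min\{I_T,K_T\})^{1/2}$. This proves
\eqref{energy}.
\end{proof}

\begin{lemma}\label{l:comp}
Fix $\epsilon$. A sequence of paths with $h(0)$ and $I_T$ bounded has a
subsequence which converges uniformly to a path, with $h_x$ converging in
$L^2$. The functionals $I_T$ and $K_T$ are lower semicontinuous along it.

If $I_\infty(h)<\infty$, then $u(t)\to\bar\rho_\epsilon$ in $M$ and
$u(t+\cdot)\to\bar\rho_\epsilon$ in $L^2([0,1]^2)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{energy}, $h_t$ and $h_{xx}$ are bounded in $L^2$, which gives
compactness. Semicontinuity follows from
$z^2/4\sigma=\sup_\chi(z\chi-\sigma\chi^2)$.

If $I_\infty(h)<\infty$, every limit of the shifts $h(t+\cdot)-h(t,0)$
has zero action. Its density at any time is thus obtained by running
\eqref{pde} for an arbitrarily long time, and so equals
$\bar\rho_\epsilon$.
\end{proof}

The condition at infinity in the definition of $V_\epsilon$ can therefore
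be dropped, and optimal paths exist whenever $V_\epsilon(\rho)<\infty$.
Define
\begin{equation*}
U_\epsilon(h)=V_\epsilon(h_x)-B(h)\,,\qquad h\in\mc H\,.
\end{equation*}
Clearly $U_\epsilon(h+c)=U_\epsilon(h)+\lambda c$. By concatenation and
\eqref{rev}, every path satisfies
\begin{equation}\label{dp}
U_\epsilon(h(0))\le K_T(h)-F_0T+U_\epsilon(h(T))\,,
\end{equation}
with equality if it is optimal.

\subsection*{Barriers}
A \emph{barrier} $k$ is defined like a path, except that the boundary
conditions are relaxed to $k_x(t,0)\le\rho_0$ and $k_x(t,1)\ge\rho_1$.
Define $K_T^+(k)$ like $K_T(k)$, with $g(k)$ replaced by its positive
part.

\begin{lemma}\label{l:obst}
Let $k$ be a barrier on $[0,T]$, and let $h_0\in\mc H$ satisfy
$h_0\le k(0)$. There is a path $h\le k$ with $h(0)=h_0$ and
$K_t(h)\le K_t^+(k)$ for all $t\le T$.
\end{lemma}

\begin{proof}
We solve an obstacle problem by penalization. Extend $f$ by zero and $D$
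by constants outside $[0,1]$. Let $\chi_\delta:\bb R\to[0,1]$ be
Lipschitz, equal to $0$ on $(-\infty,-\delta]$ and to $1$ on
$[0,\infty)$. Solve the uniformly parabolic problem
\begin{equation*}
h_t=\epsilon d(h_x)_x+f(h_x)-g(k)_+\,\chi_\delta(h-k)\,,\qquad
h_x(t,i)=\rho_i\,,\quad h(0)=h_0\,.
\end{equation*}
Multiplication by $h_t$ bounds $h_t$ and $h_{xx}$ in $L^2$, uniformly in
$\delta$. Existence follows from this bound and Schauder's theorem.

On $\{h>k\}$ the function $w=h-k$ satisfies
$w_t\le\epsilon(d(h_x)-d(k_x))_x+C|w_x|$. Multiply by $w_+$ and
integrate. The boundary terms are non-positive because $k$ is a barrier,
and Gronwall's lemma gives $h\le k$.

Let $\delta\downarrow0$ along a subsequence. The limit satisfies
$h\le k$ and $0\le g(h)\le g(k)_+$, with $g(h)=0$ on $\{h<k\}$. On
$\{h=k\}$ we have $h_x=k_x$ a.e. In particular, $f(h_x)-g(h)$ vanishes
a.e.\ where $h_x\notin[0,1]$. Testing the equation for $u=h_x$ with
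$(u-1)_+$ and with $u_-$ then shows that $0\le u\le1$. Finally,
$g(h)^2/\sigma(h_x)\le g(k)_+^2/\sigma(k_x)$ a.e.
\end{proof}

\begin{proposition}\label{p:mon}
The functional $U_\epsilon$ is finite, and $h_0\le k_0$ implies
$U_\epsilon(h_0)\le U_\epsilon(k_0)$. Consequently, for all
$h_0,k_0\in\mc H$,
\begin{equation}\label{lip}
\lambda\min(h_0-k_0)\le U_\epsilon(h_0)-U_\epsilon(k_0)
\le\lambda\max(h_0-k_0)\,,
\end{equation}
and every barrier satisfies
\begin{equation}\label{barrier}
U_\epsilon(k(0))\le K^+_T(k)-F_0T+U_\epsilon(k(T))\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $h_0\le k_0$ with $U_\epsilon(k_0)<\infty$, and let $k$ be an optimal
path from $k_0$. Lemma~\ref{l:obst}, applied on consecutive time
intervals, gives a path $h\le k$ from $h_0$ with $K_T(h)\le K_T(k)$ for
all $T$. By \eqref{rev},
\begin{equation*}
I_T(h)-B(h_0)\le I_T(k)-B(k_0)+B_0(k_x(T))-B_0(h_x(T))\,.
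\end{equation*}
Hence $I_\infty(h)<\infty$. Average over $T\in[n,n+1]$ and let
$n\to\infty$. The last two terms cancel in the limit by
Lemma~\ref{l:comp}, so $U_\epsilon(h_0)\le U_\epsilon(k_0)$.

Every $h_0$ lies below some primitive of $\bar\rho_\epsilon$, so
$U_\epsilon$ is finite. Inequality \eqref{lip} follows by adding
constants. For \eqref{barrier}, apply \eqref{dp} to the path of
Lemma~\ref{l:obst} with $h_0=k(0)$.
\end{proof}

In particular $V_\epsilon$ is continuous in $L^1$. By Lemma~\ref{l:comp},
if $\rho^n\to\rho$ in $L^1$, then optimal paths for $\rho^n$ converge
along a subsequence to an optimal path for $\rho$.

\section{Hamiltonian picture}\label{s4}

In this section we take $\epsilon=1$, which amounts to multiplying $D$
and $\sigma$ by $\epsilon$. We use the standard H\"older, Harnack and
Schauder estimates for linear parabolic equations \cite{Li}.

Given a bounded field $\mu(t,x)$ and $h(0)\in\mc H$, there is a unique
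path such that
\begin{equation}\label{state}
h_t=d(u)_x+f(u)-2\sigma(u)\mu\,.
\end{equation}
This follows from the energy estimates used in Lemma~\ref{l:obst}, with
$\sigma$ extended by zero. The cost of this path is
$K_T(h)=\iint\sigma(u)\mu^2$. Both $u$ and $1-u$ solve equations
$v_t=(D(u)v_x+\beta v)_x$ with $\beta$ bounded. Thus, if $u(0)\in M^o$,
then $u$ is H\"older continuous and stays away from $0$ and $1$ on
$[0,T]\times[0,1]$. These bounds depend on $\mu$ only through
$\sup|\mu|$.

We need a density result in the spirit of \cite{QRV,BLM}.

\begin{lemma}\label{l:dens}
Let $h$ be a path with $u(0)\in M^o$ and $K_T(h)<\infty$. There are paths
$h^n$ driven by bounded fields such that $h^n(0)=h(0)$, $h^n\to h$
uniformly, and $K_T(h^n)\to K_T(h)$.
\end{lemma}

\begin{proof}
Let $P$ and $P^0$ be the Neumann and Dirichlet heat semigroups at time
$\delta$. Let $q$ be a parabola with $q_x(i)=\rho_i$, and set
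$h^\delta=q+P(h-q)$. Then $h^\delta_t=Ph_t$, $u^\delta_x=Pu_x$ and
\begin{equation*}
u^\delta=P^0u+q_x-P^0q_x\ge P^0u+\rho_0(P-P^0)1\ge\rho_0Pu\,.
\end{equation*}
Likewise $1-u^\delta\ge(1-\rho_1)P(1-u)$. The middle expression also
shows that $u^\delta$ stays away from $0$, and similarly from $1$.

The function $G=(h_t^2+u_x^2)/\sigma(u)$ is integrable by \eqref{energy}.
By the Schwarz inequality, the integrand of $K_T(h^\delta)$ is at most
$C(PG+\sigma(u^\delta))$. This bound converges in $L^1$, and its limit
vanishes on $\{\sigma(u)=0\}$. On $\{\sigma(u)>0\}$ the integrands
converge in measure. Hence $K_T(h^\delta)\to K_T(h)$.

To restore the initial condition, first interpolate linearly from $h(0)$
to $h^\delta(0)$ in time $\delta$. This costs $O(\delta)$ because
$u(0)\in M^o$. The resulting path lies in $H^1([0,T];C^2([0,1]))$. Its
piecewise linear interpolants in time converge in this space and are
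driven by bounded fields.
\end{proof}

We now derive the Hamilton equations. They take a diagonal form in terms
of the momentum $p$ and of the variable $\phi=s'(u)-p$ used in \cite{B1}.

\begin{proposition}\label{p:ham}
Let $h$ be an optimal path for $\rho\in M^o$. Then $0<u<1$, and
\eqref{state} holds with $\mu=\phi_x$, where $\phi$ and $p=s'(u)-\phi$
solve
\begin{equation}\label{ham}
\begin{aligned}
-\phi_t&=D(u)\phi_{xx}-f'(u)\phi_x+\sigma'(u)\phi_x^2\,,
&\qquad \phi(t,i)&=\phi_i\,,\\
p_t&=D(u)p_{xx}+f'(u)p_x+\sigma'(u)p_x^2\,,&\qquad p(t,i)&=0\,.
\end{aligned}
\end{equation}
The functions $\phi$, $p$ and all their derivatives appearing in
\eqref{ham} are bounded on bounded time intervals. Moreover,
$\phi_0\le\phi\le\phi_1$ and
\begin{equation}\label{max}
\min s'(\rho)-\lambda\le s'(u)\le\max s'(\rho)+\lambda\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a regularized problem.} Fix $T>2$. By \eqref{dp} and
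\eqref{lip}, every path $k$ with $k(0)=h(0)$ satisfies
\begin{equation}\label{term}
K_T(k)+\lambda\max\big(k(T)-h(T)\big)\ge K_T(h)\,.
\end{equation}
Among the paths $k$ from $h(0)$ driven by fields with $|\mu|\le N$,
minimize
\begin{equation*}
K_T(k)+\iint(k-h)^2+\frac\lambda N\log\int_0^1e^{N(k(T)-h(T))}\,dx\,.
\end{equation*}
A minimizer $k^N$ exists by Lemma~\ref{l:comp}. The last term converges
to $\lambda\max(k(T)-h(T))$ as $N\to\infty$, uniformly in $k$. By
Lemma~\ref{l:dens}, the minimum is at most $K_T(h)+o(1)$. Hence
\eqref{term} gives $k^N\to h$ in $L^2$. Since
$\int k^N(T)\ge-C-CK_T(k^N)^{1/2}$, the costs $K_T(k^N)$ are bounded, and
the convergence is uniform.

\emph{Step 2: the first variation.} Write $u$ and $\mu$ for the density
and the field of $k^N$, and evaluate all coefficients at $u$. Let $m$
solve the linear problem
\begin{equation*}
-m_t=\big(Dm_x-(f'-2\sigma'\mu)m-\sigma'\mu^2\big)_x+2(k^N-h)\,,
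\end{equation*}
with the bracket vanishing at $x=0,1$. The final datum $m(T)$ is
proportional to $e^{N(k^N(T)-h(T))}$ and has integral $\lambda$.

A variation $\nu$ of the field produces a variation $z$ of the path, with
\begin{equation*}
z_t=(Dz_x)_x+(f'-2\sigma'\mu)z_x-2\sigma\nu\,,\qquad
z_x(t,i)=0\,,\quad z(0)=0\,.
\end{equation*}
Computing $\frac{d}{dt}\<m,z\>$, we find that the variation of the
functional is $2\iint\sigma\nu(\mu-m)$. Hence $\mu$ is the truncation of
$m$ to $[-N,N]$.

Since $m$ is H\"older continuous, $\phi=\phi_0+\int_0^xm$ is a classical
solution, for $t<T$, of
\begin{equation}\label{phiN}
-\phi_t=D\phi_{xx}-f'\phi_x+\sigma'(2\mu\phi_x-\mu^2)+2\int_0^x(k^N-h)\,.
\end{equation}
Here $|2\mu\phi_x-\mu^2|\le\phi_x^2$, $\phi(t,0)=\phi_0$ and
$\phi_t(t,1)=o(1)$. The function $\phi(T)$ increases from $\phi_0$ to
$\phi_1$. The maximum principle gives
$\phi_0-o(1)\le\phi\le\phi_1+o(1)$.

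\emph{Step 3: a bound on $\phi_x$.} We use Kruzhkov's doubling argument
\cite{Kr,AC}. With $C$ independent of $N$, we have
$|\phi_t+D\phi_{xx}|\le C(1+\phi_x^2)$ and $|\phi_t(t,i)|\le C$. Let
$c=\min D$ and
\begin{equation*}
\omega(\tau,z)=\frac c{5C}\,\log\Big(1+\Lambda\,
\mathrm{erf}\,\frac z{\sqrt{4c\tau}}\Big)\,,\qquad0<\tau\le1\,,\ z\ge0\,.
\end{equation*}
This function is concave in $z$ and solves
$\omega_\tau=c\,\omega_{zz}+5C\omega_z^2$. If $\Lambda$ is large, then
$z<1$ and $\omega_z\ge1$ wherever $\omega\le\lambda+1$.

Fix $t_0\in[1,T]$. Suppose that
$\phi(t_0-\tau,y)-\phi(t_0-\tau,x)-\omega(\tau,|y-x|)$ has a positive
maximum. There $\tau>0$, $x\ne y$, and at least one of $x,y$ is interior.
The conditions for a maximum give
$\omega_\tau\le c\,\omega_{zz}+2C(1+\omega_z^2)$, a contradiction. Thus
$|\phi_x|\le\omega_z(1,0)$ for $t\le T-1$.

\emph{Step 4: conclusion.} For large $N$ we now have $\mu=\phi_x$ on
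$[0,T-1]$, with a uniform bound. Hence the densities are uniformly
H\"older continuous and stay away from $0$ and $1$. The Schauder
estimates for \eqref{phiN} are then uniform on $[0,T-2]\times[0,1]$. In
the limit we obtain \eqref{state} for $h$, with $\mu=\phi_x$, and the
first line of \eqref{ham}. The limit $\phi$ does not depend on $T$, since
$h$ determines $\phi_x$.

By \eqref{state}, $u_x$ is H\"older continuous up to $t=0$, and $u$ is a
classical solution for $t>0$. The equation for $p$ follows by
differentiation. The function $w=p-p(0)$ has zero initial and boundary
data, and $w_t-Dw_{xx}$ is H\"older continuous up to $t=0$. So
$|w|\le Ct$, and the Schauder estimates at scale $\sqrt t$ bound $w_t$
and $w_{xx}$. Finally, the maximum principle gives
$\min p(0)\le p\le\max p(0)$, which implies \eqref{max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:corner}]
Finiteness and existence were proved in Section~\ref{s3}. Let $h$ be
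optimal for $\rho\in M^o$. Add to $h$ the function
$z=(1-t)_+\int_0^x\zeta$. By Proposition~\ref{p:ham}, the action of the
new path is a smooth function of $\zeta$ near $0$ in $H^1_0$. The first
variation of $K_1$ is
\begin{equation*}
\iint\Big[\phi_x\big((Dz_x)_x+f'z_x-z_t\big)-\sigma'\phi_x^2z_x\Big]
=\iint(\phi_tz_x-\phi_xz_t)=\<\phi_x(0),z(0)\>\,.
\end{equation*}
Adding the variation of $B(h(0))$, as required by \eqref{rev}, we obtain
\begin{equation*}
V_\epsilon(\rho+\zeta)\le V_\epsilon(\rho)+\<p(0),\zeta\>
+C\|\zeta\|_{H^1}^2\,.
\end{equation*}

It remains to show that two optimal paths with the same $p(0)$ coincide.
We use a Carleman estimate of classical type, cf.\ \cite{LP}. Evaluate
$D$ along the first path, so that $D_t$ is bounded, and let
$P_\pm=\partial_t\pm D\partial_{xx}$. Let $w_+$ and $w_-$ be the
differences of the two functions $\phi$ and of the two functions $p$.
They vanish at $t=0$ and at $x=0,1$. By \eqref{ham},
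\begin{equation}\label{diff}
|P_+w_+|+|P_-w_-|\le C\sum_\pm\big(|w_\pm|+|\partial_xw_\pm|\big)\,.
\end{equation}

Let $w$ vanish on the boundary of $[0,\tau]\times[0,1]$. Put
$\Theta=N(t-\tau)^2$, $Z=e^\Theta w$ and $R=\Theta'Z\mp DZ_{xx}$. Then
$e^\Theta P_\pm w=Z_t-R$ and $\iint Z_tZ_{xx}=0$. Hence, for small
$\tau$,
\begin{equation*}
\iint\frac{(e^\Theta P_\pm w)^2}D
\ge\iint\frac{R^2}D+\iint\Big(\frac{\Theta'}D\Big)_tZ^2
\ge c\iint(R^2+NZ^2)\,.
\end{equation*}
Moreover, $\iint Z_x^2=-\iint ZZ_{xx}\le C\iint(|ZR|+N\tau Z^2)$.
Therefore
\begin{equation*}
\iint e^{2\Theta}(w^2+w_x^2)
\le C\big(\tau+N^{-1/2}\big)\iint e^{2\Theta}(P_\pm w)^2\,.
\end{equation*}
Apply this to $w_\pm$ multiplied by a cutoff in time which equals $1$ on
$[0,\tau/2]$. For $\tau$ small and $N$ large the right hand side of
\eqref{diff} is absorbed, and we get
$\int_0^{\tau/2}\!\int e^{2\Theta}(w_+^2+w_-^2)\le Ce^{2\Theta(\tau/2)}$.
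Letting $N\to\infty$ gives $w_\pm=0$ on $[0,\tau/2]$. The same argument
applies from any later starting time, so the two paths coincide.
\end{proof}

\section{The inviscid limit}\label{s5}

Until the last proof of this section, $f$ is strictly concave. The change
of variables $u(x)\mapsto1-u(1-x)$ preserves the assumptions and the
statements, so we may suppose that
\begin{equation*}
\gamma:=f(\rho_0)\le f(\rho_1)\,.
\end{equation*}
Then $\theta_*\ge\phi_0$ and $A\ge A':=A_{\phi_0}$. We call the case
$f(\rho_0)=f(\rho_1)$ \emph{coexistence}. We set $Y=[0,1]$ at coexistence
and $Y=\{1\}$ otherwise. Let $\ell_\theta$ be the affine function which
agrees with $f$ at $a_\theta$ and $b_\theta$. For every affine $\ell$,
\begin{equation}\label{window}
\int_0^1(f-\ell)_+\,s''\,dr\ge F(\theta)-\lambda\,\ell(A_\theta)\,,
\end{equation}
with equality only for $\ell=\ell_\theta$. Indeed, the right hand side is
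the integral of $(f-\ell)s''$ over $[a_\theta,b_\theta]$.

By \eqref{lip} and $V_\epsilon(\bar\rho_\epsilon)=0$, the functionals
$U_\epsilon$ are precompact for uniform convergence on $\mc H$. Fix a
sequence $\epsilon_n\downarrow0$ along which they converge to some $U_0$,
and set
\begin{equation*}
N_r(h)=\min_{x\in[0,1]}\big(h(x)-rx\big)\,,\qquad
\Phi_r=U_0-\lambda N_r\,.
\end{equation*}
We shall prove that $\Phi_A$ is constant.

\subsection*{Upper bound}
Let $W(y)$ be the value of $U_0$ at the wedge $x\mapsto(x-y)_+$, and let
$C_0=W(1)+\lambda A$. The barriers used below are built from viscous
antishocks, whose cost was computed in \cite{BD,BBMN}.

\begin{lemma}\label{l:upper}
We have $\Phi_A\le C_0$ on $\mc H$. For $y\in Y$, the function
$\bar h^y(x)=\max_{i=0,1}\rho_i(x-y)$ satisfies
$U_0(\bar h^y)\ge C_0-\lambda Ay$.
\end{lemma}

\begin{proof}
Given $\ell(r)=\alpha-vr$ and $\delta>0$, let $w$ solve
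\begin{equation*}
\epsilon\,d(w)'=|f(w)-\ell(w)|+\delta\,,\qquad w(0)=\rho_1\,.
\end{equation*}
It reaches $0$ and $1$ within a distance $O(\epsilon/\delta)$ from the
origin, and we continue it by these constants.

Take $\ell=\ell_\theta$ and
$k(t,x)=(\alpha+\delta)t+\int_0^{x-y-vt}w$. If $y$ and $y'=y+vT$ lie in
$(0,1)$, this is a barrier on $[0,T]$ for small $\epsilon$. We have
$g(k)_+=2(f-\ell)_+(k_x)$. Changing variable from $x$ to $r=k_x$,
\begin{equation*}
K_T^+(k)\le T\int_0^1(f-\ell)_+s''\,dr
=T\big(F(\theta)-\lambda\alpha+\lambda vA_\theta\big)\,.
\end{equation*}
Insert this in \eqref{barrier}, and let $\epsilon\downarrow0$ and then
$\delta\downarrow0$. The result is
\begin{equation*}
W(y)\le T\big(F(\theta)-F_0\big)+\lambda A_\theta(y'-y)+W(y')\,.
\end{equation*}
For $\theta>\theta_*$ we have $v>0$ and $F(\theta)\le F_0$. Letting
$\theta\downarrow\theta_*$ with $y<y'$ fixed, we see that
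$W(y)+\lambda Ay$ is non-decreasing. At coexistence we may also let
$\theta\uparrow\theta_*$, with $v<0$, and this function is constant.
Since $W$ is continuous, $W(y)+\lambda Ay\le C_0$ on $[0,1]$, with
equality on $Y$. Every $h\in\mc H$ lies below $h(y)+(x-y)_+$, so
$U_0(h)\le\lambda(h(y)-Ay)+C_0$ for all $y$. This is the first claim.

For the second claim take $\ell\equiv\gamma$. Define $u^\pm(t)$ by
\begin{equation*}
\dot u^-=\gamma-f(u^-)\,,\quad u^-(0)=0\,,\qquad
\dot u^+=f(u^+)-\gamma\,,\quad u^+(0)=1\,.
\end{equation*}
Then $u^-\uparrow\rho_0$ and $u^+\ge\rho_1$, and $u^+\downarrow\rho_1$ at
coexistence. Let $k(t,y)=(\gamma+\delta)t$, and let $k_x(t,x)$ be the
truncation of $w(x-y)$ to $[u^-(t),u^+(t)]$. For $y\in Y\setminus\{0\}$
and small $\epsilon$ this is a barrier.

Where the truncation is active, $k_t\ge\gamma-|\dot u^\pm|=f(k_x)$, so
$g(k)\le0$. Elsewhere $g(k)=2(f(k_x)-\gamma)_+$. Since $y\in Y$, this
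vanishes unless $\rho_0<k_x\le\rho_1$. Hence
$K^+_T(k)\le T(F_0-\lambda\gamma)$. In \eqref{barrier} let
$\epsilon\downarrow0$, $\delta\downarrow0$ and $T\to\infty$. We get
$W(y)\le U_0(\bar h^y)$. The case $y=0$ follows by continuity.
\end{proof}

\subsection*{Limits of optimal paths}
The functionals $V_\epsilon=B+U_\epsilon$ are bounded uniformly in
$\epsilon$. Consider optimal paths for $\epsilon_n$ with bounded initial
heights. By \eqref{energy}, on bounded time intervals $h_t-f(u)$ tends to
$0$ in $L^2$, and $u_x(f(u)-h_t)$ is bounded in $L^1$. By
\eqref{entropy}, for $q'=\eta'f'$,
\begin{equation*}
\eta(u)_t-q(u)_x=\eta''(u)\,u_x\big(f(u)-h_t\big)
+\big(\eta'(u)(h_t-f(u))\big)_x\,.
\end{equation*}
By Murat's lemma the left hand side is precompact in
$H^{-1}_{\rm loc}$. Since $f$ is nowhere affine, Tartar's theorem
\cite{Ta} shows that the densities are precompact in $L^1_{\rm loc}$.

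Along a subsequence the paths thus converge locally uniformly to a
Lipschitz function $h$ with $h_t=f(u)$ a.e., where $u=h_x$. We call $h$ a
\emph{limit path}. Every element of $\mc H$ is the starting point of a
limit path. There is a signed measure $\nu$, finite on bounded time
intervals, such that
\begin{equation}\label{kin}
\eta(u)_t-q(u)_x=\int_0^1\eta''(r)\,\nu(dr,\cdot)
\qquad\text{for all }\eta\in C^2([0,1])\,.
\end{equation}

We may assume that the integrands of $K_T$ converge to a positive measure
$\mc E$ on $[0,\infty)\times[0,1]$. By the equality in \eqref{dp}, the
time marginal of $\mc E$ has the bounded density
\begin{equation}\label{E}
E(t)=F_0-\frac d{dt}\,U_0(h(t))\,.
\end{equation}

We use two known facts about a bounded function $u$ which satisfies
\eqref{kin}, when $f$ is smooth and $f'$ is strictly monotone.
\begin{itemize}
\item De Lellis, Otto and Westdickenberg \cite{DOW}: outside a set of
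zero length, at each interior point either $u$ has vanishing mean
oscillation, or its blow-ups converge in $L^1_{\rm loc}$ to a function
which is constant on each side of a line.
\item Panov \cite{Pa}: if $\nu$ is finite up to the boundary, then
$u(\cdot,x)$ has essential limits in $L^1_{\rm loc}$ as $x\to0$ and as
$x\to1$.
\end{itemize}
The same results underlie the inviscid analysis of \cite{Ba}.

\begin{lemma}\label{l:blow}
Let $h$ be a limit path. For a.e.\ $t$ one can attach to each $y\in[0,1]$
two numbers $u^-,u^+\in[0,1]$ and an affine function $\ell$ with the
following properties.
\begin{itemize}
\item[(a)] If $0<y<1$, then $\ell$ is the chord of $f$ through $u^-$ and
$u^+$, or the tangent if $u^-=u^+$. If $y=0$, then $u^-=\rho_0$ and
$\ell\equiv f(u^+)$. If $y=1$, then $u^+=\rho_1$ and $\ell\equiv f(u^-)$.
\item[(b)] Let $e(y)=\int_{u^-}^{u^+}(f-\ell)_+s''\,dr$ if $u^-<u^+$, and
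$e(y)=0$ otherwise. Then $\sum_ye(y)\le E(t)$.
\item[(c)] Let $O$ be a closed interval which is a neighborhood of $y$ in
$[0,1]$. Suppose that $t'\mapsto\min_{x\in O}(h(t',x)-rx)$ is
differentiable at $t$, and that the minimum at time $t$ is attained at
$y$. Then the derivative is $\ell(r)$. Moreover, $u^-\le r$ if $y>0$, and
$r\le u^+$ if $y<1$.
\end{itemize}
\end{lemma}

\begin{proof}
A set of zero length projects onto a null set of times. So for a.e.\ $t$
and all $y\in(0,1)$, along some sequence of scales $\delta\downarrow0$,
the blow-ups of $u$ at $(t,y)$ converge to a constant or to a single
jump. By the existence of traces and Lebesgue's theorem, for a.e.\ $t$
the blow-ups at $(t,0)$ and $(t,1)$ converge to constants along a
sequence of scales.

These limits define $u^\pm$, and (a) defines $\ell$. The blow-ups of $h$
converge locally uniformly to a function with gradient $(f(u^\pm),u^\pm)$
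on the two sides of a line. By continuity, this line has velocity
$v=-\ell'$. Along it, $h-rx$ grows at the rate $\ell(r)$.

In (c), the bounds on $u^\pm$ express the minimality of $y$. The minimum
at time $t\pm\delta$ is at most the value of $h-rx$ at
$(t\pm\delta,y\pm v\delta)$. Using both signs identifies the derivative.

To prove (b), take $\eta\in C^2$ with $0\le\eta''\le s''$. The integrand
of $K_T$ is non-negative and at least $s'(u)_x(f(u)-h_t)$. It therefore
dominates the left hand side of \eqref{entropy}. In the limit, for smooth
$\chi\ge0$ with compact support in $(0,\infty)\times[0,1]$,
\begin{equation*}
\begin{split}
\int\chi\,d\mc E\ge{}&-\iint\Big[\chi_t\,\eta(u)
+\chi_x\big(Q(u)-\eta'(u)f(u)\big)\Big]\\
&-\sum_{i=0,1}(-1)^i\int\chi(t',i)
\big[Q(\rho_i)-\eta'(\rho_i)h_t(t',i)\big]\,dt'\,.
\end{split}
\end{equation*}
Take $\chi=\delta^{-1}\chi_1(\frac{t'-t}\delta)\chi_2(\frac{x-y}\delta)$,
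where $\int\chi_1=1$, $0\le\chi_2\le1$, and $\chi_2=1$ on a large
interval. In all three cases of (a), the right hand side converges to
\begin{equation*}
\big[Q-\eta'\ell+\ell'\eta\big]_{u^-}^{u^+}
=\int_{u^-}^{u^+}(f-\ell)\,\eta''\,dr\,.
\end{equation*}
For an interval $O$ with rational endpoints, let $E_O$ be the density of
$\mc E(dt\times O)$. We may assume that $t$ is a Lebesgue point of all
the $E_O$. If $O$ is a neighborhood of $y$, the upper limit of the left
hand side is at most $E_O(t)$. Optimizing over $\eta$ gives
$e(y)\le E_O(t)$. Summing over disjoint intervals proves (b).
\end{proof}

\subsection*{Lower bound}
The next lemma bounds the cost of slowing down the rise of the lowest
point of $h-rx$.

\begin{lemma}\label{l:cal}
Let $\theta\in[\phi_0,\theta_*]$ and $r=A_\theta$. Then $\Phi_r$ is
non-increasing along limit paths. If it is constant along a limit path
$h$, then for a.e.\ $t$ the function $h(t,x)-rx$ has a unique minimizer
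$y$, we have $e(y')=0$ for all $y'\ne y$, and one of the following holds
at $y$:
\begin{itemize}
\item[(i)] $0<y<1$, $F(\theta)=F_0$ and $\ell=\ell_\theta$;
\item[(ii)] $y\in Y\cap\{0,1\}$ and $\ell\equiv\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y$ be a minimizer at a typical time $t$. By \eqref{E} and
Lemma~\ref{l:blow},
\begin{equation}\label{defect}
-\frac d{dt}\,\Phi_r(h(t))=E(t)+\lambda\ell(r)-F_0
\ge e(y)+\lambda\ell(r)-F_0\,.
\end{equation}
We show that the right hand side is non-negative and vanishes only in
cases (i) and (ii).

If $0<y<1$, then $u^-\le u^+$, and $e(y)=\int_0^1(f-\ell)_+s''$ by
concavity. The claim follows from \eqref{window} and $F(\theta)\ge F_0$.

At the boundary $\ell$ is a constant $J$, and we may assume
$\lambda J\le F_0$. By Jensen's inequality $\lambda f>F_0$ at $A'$ and at
$A$. Hence $f>J$ on $[A',A]$.

Let $y=1$. Then $u^-\le r$ and $f(u^-)=J$, so $u^-<A'$ and $f<J$ on
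$[0,u^-)$. Therefore
\begin{equation*}
e(1)=\int_0^{\rho_1}(f-J)_+s''\,dr\ge\int_{\rho_0}^{\rho_1}(f-J)s''\,dr
=F_0-\lambda J\,.
\end{equation*}
Equality forces $J=f(\rho_0)$.

Let $y=0$. In the same way,
$e(0)=\int_{\rho_0}^1(f-J)_+s''\ge F_0-\lambda J$. Equality forces
$J=f(\rho_1)\le f(\rho_0)$, that is, coexistence and $J=\gamma$.

Finally, if \eqref{defect} vanishes, then $e(y)=E(t)$, and this number is
positive in both (i) and (ii). By Lemma~\ref{l:blow}(b), $e$ vanishes at
all other points, and none of them can be a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
We show that $\min\Phi_A\ge C_0$. Let $r_*=(A'+A)/2$. The functionals
$\Phi_r$ are continuous on the compact space of heights modulo constants.
Among the minimizers of $\Phi_A$ choose one which minimizes $\Phi_{r_*}$,
and let $h$ be a limit path starting from it. By Lemma~\ref{l:cal}, both
functionals are constant along $h$.

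Apply that lemma with $r=r_*$. Off coexistence, case (i) is excluded
because $F(\theta)>F_0$. At coexistence, $\ell_\theta\equiv\gamma$. So
for a.e.\ $t$ the minimizer $y$ belongs to $Y$ and has
$\ell\equiv\gamma$, and $e$ vanishes at all other points. In particular
$N_{r_*}(h(t))$ grows at the rate $\gamma$.

Let $r\in(\rho_0,\rho_1)$. If $y$ also minimizes $h(t,x)-rx$, then
$N_r(h(t))$ has derivative $\gamma$. Otherwise the minimum is attained at
a point where $e=0$ and $u^-\le r\le u^+$. The derivative is then
$\ell(r)\ge f(r)>\gamma$. Since $N_r-N_{r_*}$ is bounded, the second
alternative occurs only on a set of times of finite measure.

Use this with $r=\rho_0+\delta$ and $r=\rho_1-\delta$. We find a time $t$
and a point $y\in Y$ such that $h(t)\ge h(t,y)+\bar h^y-\delta$. By
monotonicity and Lemma~\ref{l:upper},
\begin{equation*}
U_0(h(t))\ge\lambda\big(h(t,y)-Ay\big)+C_0-\lambda\delta
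\ge\lambda N_A(h(t))+C_0-\lambda\delta\,.
\end{equation*}
Thus $\min\Phi_A\ge C_0$, and $\Phi_A\equiv C_0$ by Lemma~\ref{l:upper}.

It follows that $V_{\epsilon_n}$ converges uniformly to
$B+\lambda N_A+C_0=\min_y\mc G(\cdot,y)+C_0$. Since $\min V_\epsilon=0$,
we have $C_0=-\inf\mc G$. The limit does not depend on the sequence
$\epsilon_n$, and the theorem follows.
\end{proof}

\subsection*{Non uniqueness of optimal paths}
We now show that an optimal path cannot hold down two wells of $h-Ax$ at
once. The optimal paths then split into two separated classes. As in
\cite{B1}, a connectedness argument along the curve of profiles concludes
the proof.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $h^\alpha(x)=\int_0^x\rho^\alpha$. By compactness there is $\delta>0$
such that $h^\alpha(x)-Ax\ge N_A(h^\alpha)+2\delta$ for all $\alpha$ and
all $x\notin O_-\cup O_+$. Set $\tau=\delta/\max f$ and
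\begin{equation*}
\Delta(h)=\min_{x\in\overline O_+}\big(h(x)-Ax\big)
-\min_{x\in\overline O_-}\big(h(x)-Ax\big)\,.
\end{equation*}
Let $h$ be a limit path starting from some $h^\alpha$. Since
$0\le h_t\le\max f$, for $t\le\tau$ we have
$h(t,x)-Ax\ge N_A(h(t))+\delta$ outside $O_-\cup O_+$.

We know that $\Phi_A$ is constant, so Lemma~\ref{l:cal} applies with
$\theta=\theta_*$. For a.e.\ $t\le\tau$ the global minimizer is unique,
so $\Delta(h(t))\ne0$. The lower of the two minima grows at the rate
$\ell_{\theta_*}(A)$. If $|\Delta(h(t))|<\delta$, the higher one is
attained in the interior of its interval, at a point where $e=0$. There
$u^-=u^+=A$, so it grows at the rate $f(A)$. Hence, for a.e.\ $t\le\tau$
such that $|\Delta(h(t))|<\delta$,
\begin{equation*}
\frac d{dt}\,|\Delta(h(t))|=f(A)-\ell_{\theta_*}(A)>0\,.
\end{equation*}
Therefore $\Delta(h(t))\ne0$ for all $t\in(0,\tau]$. In particular,
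$\Delta(h(\tau))$ is positive if $\alpha=0$ and negative if $\alpha=1$.

Every sequence of optimal paths which start on the curve, with
$\epsilon\downarrow0$, has a subsequence converging to such a limit path.
So for all small $\epsilon$, every optimal path from any $h^\alpha$
satisfies $\Delta(h(\tau))\ne0$, with the above signs at $\alpha=0$ and
$\alpha=1$.

Fix such an $\epsilon$. Let $\mc A_\pm$ be the set of $\alpha$ for which
some optimal path from $h^\alpha$ satisfies $\pm\Delta(h(\tau))\ge0$.
These two sets are non-empty and cover $[0,1]$. They are closed by the
remark after Proposition~\ref{p:mon}. Hence they have a common point
$\alpha$. This gives two optimal paths for $\rho^\alpha$ whose values of
$\Delta(h(\tau))$ are non-zero and of opposite signs. Their densities
differ, because $\Delta(h)$ depends only on $h_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:any}]
Choose a smooth strictly concave $\tilde f$, vanishing at $0$ and $1$,
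such that $\tilde f-f$ is constant on an open interval $O\ni\rho_*$. The
fluxes $f$ and $\tilde f$ give the same action to densities with values
in $O$.

Define $F_0$ and $A$ from $\tilde f$. As $\rho_0,\rho_1\to\rho_*$, we
have $\lambda\to0$ and $F_0/\lambda\to\max\tilde f$, so $A\to\rho_*$. For
small $\delta$ we can thus choose the curve of Theorem~\ref{t:main} in
$M^o$, with values so close to $\rho_*$ that \eqref{max} confines all
optimal paths to $O$. This holds for both fluxes. The two problems
therefore have the same optimal paths along the curve, and
Theorem~\ref{t:main} applies to $\tilde f$.
\end{proof}

\section{Boundary driven systems}\label{s6}

We prove Theorem~\ref{t:bd}. Near the density $1/2$ the limiting
coefficients describe particles and holes which diffuse independently and
annihilate when they meet. For the profile chosen below, a symmetric
optimal path keeps their interface at $x=1/2$. A perturbation of size $b$
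costs $O(b^2)$. However, it excites a slow mode which eventually moves
the interface, and the resulting gain is at least of order $b^{3/2}$.

\subsection*{Rescaling}
Multiplying $D$ and $\sigma$ by constants only rescales time, the action
and $\lambda$. We may thus assume that $D_\infty(\frac12)=1$ and
$\sigma_\infty(\frac12+z)=|z|+o(z)$. We drop the index $n$ and normalize
$d(\frac12)=s'(\frac12)=0$. The symbol $o(1)$ refers to $n\to\infty$.

Let $\kappa>0$ be the uniform distance from $(D,\sigma)$ to
$(D_\infty,\sigma_\infty)$, and let $\delta=\sqrt\kappa$. We have
\begin{equation}\label{dip}
\sigma(\tfrac12+z)\le C(\kappa+|z|)\,,\qquad
s''(\tfrac12+z)\ge\frac c{\kappa+|z|}\,.
\end{equation}
In particular $\rho_1-\frac12=O(\kappa)$. The profile of
Theorem~\ref{t:bd} is
\begin{equation*}
\rho(x)=\rho_0+(\rho_1-\rho_0)x+\delta\sin2\pi x\,,
\end{equation*}
and $h_0$ denotes a primitive of it. Set
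\begin{equation*}
\varsigma(x)=\mathrm{sign}\,(\tfrac12-x)\,,\qquad
m(x)=\frac1{c_0+\min\{x,1-x\}}\,,
\end{equation*}
where $c_0>0$ is chosen so that $\int_0^1m=\lambda$. Note that
$m'=-\varsigma m^2$.

For $h\in\mc H$ write $h_x=u=\frac12+\delta v$, and let
$w=(\varsigma v)_-$ be the part of $v$ whose sign is opposite to
$\varsigma$. With $h^c(x)=x/2$, define
\begin{equation*}
\mc R(h)=\delta^{-1}\big[U_1(h)-U_1(h^c)-\<m,h-h^c\>\big]\,.
\end{equation*}
By \eqref{lip}, $|\mc R(h)|\le\lambda\|v\|_{L^1}$.

Consider paths \eqref{state} from $h_0$ for which $v$ is bounded on
$[0,T]\times[0,1]$, uniformly in $n$. An integration by parts gives
\begin{equation*}
K_T(h)+\<m,h(T)-h_0\>
=\iint\Big[\sigma(u)(\mu-m)^2-m^2\big(\sigma(u)-\varsigma d(u)\big)\Big]
+O(\kappa T)\,.
\end{equation*}
Moreover $\sigma(u)=\delta(|v|+o(1))$, $d(u)=\delta(v+o(1))$ and
$|v|=\varsigma v+2w$. Since $F_0=0$, \eqref{dp} becomes
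\begin{equation}\label{R}
\mc R(h_0)\le\mc R(h(T))+\int_0^T\!\!\int_0^1
\Big[\frac{\sigma(u)}\delta\,(\mu-m)^2-2m^2w\Big]+o(1)\,,
\end{equation}
with equality for optimal paths. Let $L\psi=\psi''+2\varsigma m\psi'$.
For $\psi\in W^{2,\infty}$ vanishing at $0$ and $1$, \eqref{state} gives
\begin{equation}\label{weak}
\frac d{dt}\<v,\psi\>=\<v,L\psi\>+4\<w,m\psi'\>
+\frac2\delta\big\<\sigma(u)(\mu-m),\psi'\big\>+o(1)\,.
\end{equation}

We use three test functions. The first two are
\begin{equation*}
\psi_o=m\sin2\pi x\,,\qquad \psi_e=m\sin\big(k\min\{x,1-x\}\big)\,,
\end{equation*}
where $k\in(0,\pi)$ solves $\tan(k/2)=k(c_0+\frac12)$. This choice of $k$
makes $\psi_e'$ continuous at $1/2$. They satisfy $L\psi_o=-4\pi^2\psi_o$
and $L\psi_e=-k^2\psi_e$. The third is the solution $\chi$ of
$L\chi=-\varsigma$ which vanishes at $0$, $\frac12$ and $1$. It is odd
about $1/2$ and satisfies $0\le\varsigma\chi\le C\varsigma\psi_o$.

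\subsection*{Symmetry breaking}

\begin{lemma}\label{l:sym}
If $\rho$ has a symmetric optimal path for each $n$ in a subsequence,
then $\liminf\mc R(h_0)\ge0$ along that subsequence.
\end{lemma}

\begin{proof}
By \eqref{max} and \eqref{dip}, $|v|\le C$ uniformly in $t$ and $n$. By
symmetry $p(t,\frac12)=0$. On $[0,\frac12]$ we have $\rho\ge\rho_0$, so
$p(0)\ge-\lambda$. The maximum principle for \eqref{ham} on this half
interval gives $p\ge-\lambda$. Hence $s'(u)\ge-3\lambda/2$ there, and
$u\ge\frac12-C\kappa$ by \eqref{dip}. By symmetry, $w=o(1)$ uniformly on
$[0,\infty)\times[0,1]$.

Fix $T$. In what follows $C$ does not depend on $T$. The equality in
\eqref{R} gives $\delta^{-1}\iint\sigma(u)(\mu-m)^2\le C+o(1)$. By
\eqref{weak} with $\psi=\chi$ and the Schwarz inequality,
\begin{equation*}
\int_0^T\|v\|_{L^1}\,dt\le
C+C\Big(\int_0^T\|v\|_{L^1}\,dt\Big)^{1/2}+o(1)\,.
\end{equation*}
So for large $n$ there is $t\le T$ with $\|v(t)\|_{L^1}\le C/T$. The
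equality in \eqref{R} at time $t$ gives $\mc R(h_0)\ge-C/T-o(1)$. Since
$T$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{l:asym}
We have $\limsup_n\mc R(h_0)<0$.
\end{lemma}

\begin{proof}
Pass to a subsequence which attains the upper limit. For $b\in(0,1)$,
drive the path by the field $\mu=m+b\,\psi_e'\,\mathbf 1_{\{t\le1\}}$,
which is Lipschitz in $x$. Below, constants do not depend on $b$.

By \eqref{dip} and comparison with functions of time alone,
$|v|\le Ce^{Ct}$. The energy estimate then bounds $v_x$ in $L^2$ on
bounded time intervals. Along a further subsequence, $v$ converges in
$L^2_{\rm loc}$ to a solution, still denoted by $v$, of
\begin{equation*}
v_t=v_{xx}-2(|v|\mu)_x\,,\qquad v(t,0)=v(t,1)=0\,,\qquad
v(0,x)=\sin2\pi x\,.
\end{equation*}
We may view this as a linear Fokker--Planck equation with a bounded drift
and absorbing boundary. Hence $\|v(t)\|_{L^1}$ decays exponentially. Let
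$X=\int_0^\infty\!\int_0^1w$. Letting $n\to\infty$ and then $T\to\infty$
in \eqref{R},
\begin{equation}\label{gain}
\limsup_n\mc R(h_0)\le Cb^2-cX\,.
\end{equation}
It remains to bound $X$ from below. The limit $v$ satisfies \eqref{weak}
with $|v|$ in place of $\sigma(u)/\delta$ and with no error term.

We start with the even mode. We have $\<v(0),\psi_e\>=0$ and
$\int_0^1\<|v|,(\psi_e')^2\>\,dt\ge c$. For the latter bound, choose a
smooth compactly supported $\psi$ with $|\psi|\le(\psi_e')^2$ and
$\<v(0),\psi\>>0$, and note that $\<v(t),\psi\>$ is Lipschitz on $[0,1]$,
uniformly in $b$. Since $k<\pi$, \eqref{weak} gives
\begin{equation}\label{even}
C\|v(t)\|_{L^1}\ge\<v(t),\psi_e\>\ge c\,b\,e^{-\pi^2t}-CX\,,\qquad
t\ge1\,.
\end{equation}

For the odd mode, \eqref{weak} gives
$\<v(t),\psi_o\>\le Ce^{-4\pi^2t}+CX$. Taking $\psi=\chi$ we get, for
$t\ge1$,
\begin{equation*}
\int_t^\infty\|v\|_{L^1}\le\<v(t),\chi\>+CX
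\le C\<v(t),\psi_o\>+C\|w(t)\|_{L^1}+CX\,.
\end{equation*}
Average this over $t\in[\tau-1,\tau]$, where $\tau\ge2$, and compare it
with \eqref{even} integrated over $[\tau,\tau+1]$. The result is
\begin{equation*}
c\,b\,e^{-\pi^2\tau}\le Ce^{-4\pi^2\tau}+CX\,.
\end{equation*}
Choose $\tau$ so that $e^{-\pi^2\tau}=b^{1/2}$. For small $b$ we obtain
$X\ge c\,b^{3/2}$, and the right hand side of \eqref{gain} is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bd}]
By Lemmata~\ref{l:sym} and \ref{l:asym}, for large $n$ the symmetric
profile $\rho\in M^o$ has no symmetric optimal path. It has an optimal
path by Theorem~\ref{t:corner}, and the image of this path under the
symmetry is a second one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK} A. Aminov, G. Bunin, Y. Kafri, \emph{Singularities in large
deviation functionals of bulk-driven transport models}. J. Stat. Mech.
(2014), P08017.

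\bibitem{AC} B. Andrews, J. Clutterbuck, \emph{Lipschitz bounds for
solutions of quasilinear parabolic equations in one space variable}.
J. Differential Equations \textbf{246} (2009), 4268--4283.

\bibitem{Ba} C. Bahadoran, \emph{A quasi-potential for conservation laws
with boundary conditions}. arXiv:1010.3624.

\bibitem{BBMN} G. Bellettini, L. Bertini, M. Mariani, M. Novaga,
\emph{$\Gamma$-entropy cost for scalar conservation laws}. Arch. Ration.
Mech. Anal. \textbf{195} (2010), 261--309.

\bibitem{B1} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim, \emph{Action functional and quasi-potential for the Burgers
equation in a bounded interval}. Comm. Pure Appl. Math. \textbf{64}
(2011), 649--696.

\bibitem{B2} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim, \emph{Lagrangian phase transitions in nonequilibrium
thermodynamic systems}. J. Stat. Mech. (2010), L11001.

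\bibitem{B3} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim, \emph{Macroscopic fluctuation theory}. Rev. Modern Phys.
\textbf{87} (2015), 593--636.

\bibitem{BLM} L. Bertini, C. Landim, M. Mourragui, \emph{Dynamical large
deviations for the boundary driven weakly asymmetric exclusion process}.
Ann. Probab. \textbf{37} (2009), 2357--2403.

\bibitem{BD} T. Bodineau, B. Derrida, \emph{Current large deviations for
asymmetric exclusion processes with open boundaries}. J. Stat. Phys.
\textbf{123} (2006), 277--300.

\bibitem{BG} T. Bodineau, G. Giacomin, \emph{From dynamic to static large
deviations in boundary driven exclusion particle systems}. Stochastic
Process. Appl. \textbf{110} (2004), 67--81.

\bibitem{BKP1} G. Bunin, Y. Kafri, D. Podolsky, \emph{Non-differentiable
large-deviation functionals in boundary-driven diffusive systems}.
J. Stat. Mech. (2012), L10001.

\bibitem{BKP2} G. Bunin, Y. Kafri, D. Podolsky, \emph{Cusp singularities
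in boundary-driven diffusive systems}. J. Stat. Phys. \textbf{152}
(2013), 112--135.

\bibitem{DOW} C. De Lellis, F. Otto, M. Westdickenberg, \emph{Structure
of entropy solutions for multi-dimensional scalar conservation laws}.
Arch. Ration. Mech. Anal. \textbf{170} (2003), 137--184.

\bibitem{DLS} B. Derrida, J. L. Lebowitz, E. R. Speer, \emph{Exact large
deviation functional of a stationary open driven diffusive system: the
asymmetric exclusion process}. J. Stat. Phys. \textbf{110} (2003),
775--810.

\bibitem{FW} M. I. Freidlin, A. D. Wentzell, \emph{Random perturbations
of dynamical systems}. Second edition, Springer, 1998.

\bibitem{GT} R. Graham, T. T\'el, \emph{Weak-noise limit of
Fokker--Planck models and nondifferentiable potentials for dissipative
dynamical systems}. Phys. Rev. A \textbf{31} (1985), 1109--1122.

\bibitem{HKPS} J. S. Hager, J. Krug, V. Popkov, G. M. Sch\"utz,
\emph{Minimal current phase and universal boundary layers in driven
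diffusive systems}. Phys. Rev. E \textbf{63} (2001), 056110.

\bibitem{KLS} S. Katz, J. L. Lebowitz, H. Spohn, \emph{Nonequilibrium
steady states of stochastic lattice gas models of fast ionic conductors}.
J. Stat. Phys. \textbf{34} (1984), 497--537.

\bibitem{Kr} S. N. Kruzhkov, \emph{Nonlinear parabolic equations with two
independent variables}. Trudy Moskov. Mat. Obshch. \textbf{16} (1967),
329--346.

\bibitem{LP} M. Lees, M. H. Protter, \emph{Unique continuation for
parabolic differential equations and inequalities}. Duke Math. J.
\textbf{28} (1961), 369--382.

\bibitem{Li} G. M. Lieberman, \emph{Second order parabolic differential
equations}. World Scientific, 1996.

\bibitem{Pa} E. Yu. Panov, \emph{Existence of strong traces for
quasi-solutions of multidimensional scalar conservation laws}.
J. Hyperbolic Differ. Equ. \textbf{4} (2007), 729--770.

\bibitem{QRV} J. Quastel, F. Rezakhanlou, S. R. S. Varadhan, \emph{Large
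deviations for the symmetric simple exclusion process in dimensions
$d\ge3$}. Probab. Theory Related Fields \textbf{113} (1999), 1--84.

\bibitem{Ta} L. Tartar, \emph{Compensated compactness and applications to
partial differential equations}. In: Nonlinear analysis and mechanics:
Heriot--Watt Symposium, Vol. IV, Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
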